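\documentclass[aps,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\title{Threshold for Self-similarity in Scale-free Networks under Box Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how random sequential box covering changes the degree exponent $\gamma$ of uncorrelated scale-free networks, for every $\gamma>2$ and every box radius $\ell$. The box-mass exponent $\eta$, the exponent $\theta$ relating renormalized degree to box mass, and the renormalized degree exponent $\gamma'$ are obtained in closed form, with proofs. Self-similarity, $\gamma'=\gamma$, holds if and only if $(\gamma-1)(\gamma-2)^{\ell-1}\ge1$. Below this threshold $\gamma'<\gamma$, and this can happen even when $\eta=\gamma$, contrary to the criterion of Kim, Kahng, Kim, and Goh. We also disprove their conjecture that fractality implies self-similarity, by constructing, for every $\gamma>2$, a fractal network that is not self-similar for any $\ell$.
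\end{abstract}

\maketitle

\section{Introduction}

A renormalization-group transformation replaces blocks of a system by single variables and asks which properties survive~\cite{kadanoff}. Song, Havlin, and Makse~\cite{ss} carried this coarse graining (CG) over to networks by using boxes of bounded graph distance as the blocks. A network is called fractal when the number of boxes of size $\ell$ needed to cover it obeys
\be
N_B(\ell)\sim\ell^{-d_B}. \label{fractal}
\ee
A scale-free (SF) network, with degree distribution $P_d(k)\sim k^{-\gamma}$, is called self-similar when the network of boxes has a degree exponent $\gamma'$ equal to $\gamma$.

Kim, Kahng, Kim, and Goh~\cite{kkkg} related self-similarity to two further exponents. They are defined by the distribution $P_m(M)\sim M^{-\eta}$ of box masses and by the mean degree $\langle k'\rangle\sim M^\theta$ of a box of mass $M$. From a scaling argument, these authors proposed
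\be
\gamma'=\begin{cases}\gamma,&\gamma\le\eta,\\ 1+(\eta-1)/\theta,&\gamma>\eta.\end{cases} \label{old}
\ee
For box covering, $\eta$ and $\theta$ had to be measured, so Eq.~(\ref{old}) does not predict whether a given ensemble is self-similar. They also conjectured that every fractal network is self-similar.

Several approaches have been developed besides this one. Radicchi {\it et al.}~\cite{radicchi} followed the flow generated by box covering numerically, and solved it for a model that is grown by inverting the transformation~\cite{origins}. Fronczak {\it et al.}~\cite{fronczak} gave a scaling theory of box masses and degrees in fractal networks, in which the invariance of $\gamma$ is an assumption. Invariant ensembles are known when the blocks are defined by a hidden geometry~\cite{geometric} or are prescribed independently of the edges~\cite{garuccio}. For prescribed blocks of equal size, Avena {\it et al.}~\cite{avena} recently proved convergence to attractors. Box covering is harder to treat because the blocks are determined by the edges and compete for vertices. To our knowledge, its exponents have not been derived even for uncorrelated random networks.

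In this paper, we derive $\eta$, $\theta$, and $\gamma'$ for such networks under the algorithm used in Ref.~\cite{kkkg}. Section~\ref{model} gives the result, and Secs.~\ref{below} and \ref{above} prove it for $2<\gamma<3$ and $\gamma\ge3$, respectively. Section~\ref{counter} gives the counterexample to the conjecture.

\section{CG by box covering}\label{model}

We put $\alpha=\gamma-1$ and $\beta=\gamma-2>0$. We write $f\lesssim g$ when $f\le Cg$ for a constant $C$, and $f\asymp g$ when both $f\lesssim g$ and $g\lesssim f$. Constants may depend on $\ell$, on the degree distribution, and on the order of a moment.

The model is defined in three steps.

(i) We take random networks whose size $N$ tends to infinity and which converge locally, in probability, to the following random tree. The root has $D$ children, and every other vertex independently has $\xi$ children, where
\be
\Prob(D>k)\asymp k^{-\alpha},\qquad \Prob(\xi=n)=\frac{(n+1)\Prob(D=n+1)}{\E D}.
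\ee
Hence $\Prob(\xi\ge n)\asymp n^{-\beta}$. Local convergence means that the fraction of vertices with any given finite neighborhood tends to the probability of that neighborhood at the root. It holds for the configuration model and for rank-one models~\cite{hofstad}, including the static model in its independent-edge form~\cite{static}.

(ii) We apply random sequential box covering~\cite{jskim,chaos}. All vertices serve as seeds, in random order, and each seed collects the still unassigned vertices within distance $\ell\ge1$. Boxes may be disconnected, and empty boxes are discarded. Equivalently, the vertices receive independent times, uniform on $[0,1]$, and a vertex $v$ joins the box of the earliest vertex in the ball $B(v,\ell)$. This is also the partition rule of C\u{a}linescu, Karloff, and Rabani~\cite{ckr}, at a fixed radius.

(iii) Each box becomes a supernode. Its degree $k'$ is the number of other boxes to which it is joined by at least one edge.

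The mass $M$ and the degree $k'$ of the box of a seed $s$ are determined by $B(s,2\ell+1)$ and the times in it. Given the network, they are therefore independent for seeds more than $4\ell+2$ apart, and local convergence makes the fraction of closer pairs vanish. By Chebyshev's inequality, the empirical distribution of $(M,k')$ over boxes converges in probability as $N\to\infty$. The limit is the distribution of $(M,k')$ for the root of the tree, conditioned on $M\ge1$. We define the exponents from this limit by
\be
\Prob(M>x)\asymp x^{1-\eta},\quad \Prob(k'>x)\asymp x^{1-\gamma'},\quad \E[k'\mid M>x]\asymp x^{\theta}, \label{def}
\ee
as $x\to\infty$. The conditioning on $M\ge1$ changes only constants and will be omitted.

The result is as follows.

{\bf Theorem 1.} {\it Let $c=1-(\gamma-1)(\gamma-2)^{\ell-1}$. For $2<\gamma<3$ and $\ell\ge2$, put
\be
\mu=1+\beta-\beta^{\ell-1},\qquad \nu=1+\beta\max(c,0),
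\ee
and for $\gamma\ge3$ or $\ell=1$, put $\mu=\nu=1$. Then Eq.~(\ref{def}) holds with
\be
\eta=1+\frac{\gamma-1}{\mu},\qquad \gamma'=1+\frac{\gamma-1}{\nu},\qquad \theta=\frac{\nu}{\mu}. \label{main}
\ee
In the borderline cases $\gamma=3$ and $c=0$, it holds up to factors $x^{o(1)}$. In particular, the network is self-similar if and only if}
\be
(\gamma-1)(\gamma-2)^{\ell-1}\ge1. \label{threshold}
\ee

For $\ell\ge2$, equality in Eq.~(\ref{threshold}) defines a threshold $\gamma_c(\ell)$. It equals $(3+\sqrt5)/2\approx2.618$ for $\ell=2$, about $2.755$ for $\ell=3$, and about $2.819$ for $\ell=4$, and it increases to $3$.

The following picture, which is not part of the proof, explains the formulas. The earliest neighbor of a hub of degree $K$ has a time of order $1/K$. It collects the vertices within distance $\ell-1$ of the hub, except those that have a larger hub within that distance. This leaves about $K^\mu$ vertices. The box touches about $KL^c$ boxes formed around smaller hubs, of degree of order $L\le K^\beta$, at distance $2\ell-1$ from the first hub. The smallest $L$ dominates when $c<0$, and $L\approx K^\beta$ dominates when $c>0$. In both cases $k'\approx K^\nu$.

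We shall prove the upper bounds
\be
\Prob(M>x)\lesssim x^{-\alpha/\mu},\qquad \Prob(k'>x)\lesssim x^{-\alpha/\nu}, \label{upper}
\ee
with an extra factor $x^{o(1)}$ in the borderline cases. We shall also prove that, for some $a>0$ and all large $K$,
\be
\Prob(M\ge aK^\mu,\ k'\ge aK^\nu)\gtrsim K^{-\alpha}. \label{lower}
\ee
These bounds give $\eta$, $\gamma'$, and the lower bound on the conditional mean in Eq.~(\ref{def}). For its upper bound, take $y=x^{\nu/\mu}$. Since $\nu<\alpha$, Eq.~(\ref{upper}) yields
\[
\E[k';M>x]\le y\,\Prob(M>x)+\E[k';k'>y]\lesssim y\,x^{-\alpha/\mu}.
\]
Thus Theorem 1 follows from Eqs.~(\ref{upper}) and (\ref{lower}).

\section{CG of networks with $2<\gamma<3$}\label{below}

Here $0<\beta<1$. The root is denoted by $s$ and its time by $t$. A {\it branch} is the subtree of one child of the root. Paths from the root are written $z_0=s,z_1,z_2,\dots$, and a child of $z_i$ that is not on the path is called a {\it side child}.

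A non-root vertex is {\it $(r,u)$-early} if it, or one of its descendants within $r$ generations, has a time below $u$. Let $\epsilon_r(u)$ be the probability of this event, and let $g(z)=\E z^\xi$. Then $\epsilon_0(u)=u$ and
\[
1-\epsilon_r(u)=(1-u)\,g(1-\epsilon_{r-1}(u)).
\]
Integrating the tail of $\xi$ gives
\be
\E\min(\xi,K)^q\asymp K^{q-\beta}\qquad(K\ge1,\ q>\beta). \label{trunc}
\ee
Therefore $1-g(1-\epsilon)\asymp\E\min(1,\epsilon\xi)\asymp\epsilon^\beta$, and by induction
\be
\epsilon_r(u)\asymp u^{\beta^r}\qquad(0<u\le1). \label{early}
\ee
The same iteration of powers underlies the ultrasmall distances in these networks~\cite{cohen,hofstad}. We also fix a constant $A$ such that $\Prob(K\le\xi\le AK)\asymp K^{-\beta}$ for large $K$. Keeping only this range of $\xi$ shows that, for small $\epsilon$,
\be
g'(1-\epsilon)=\E[\xi(1-\epsilon)^{\xi-1}]\gtrsim\epsilon^{\beta-1}. \label{gprime}
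\ee

\subsection{Moments of path counts}

Both upper bounds are obtained by counting paths whose side children satisfy constraints. Fix $j\ge2$ and numbers $K_1\ge\dots\ge K_{j-1}\ge1$. For each $1\le i<j$, let {\it $i$-blocking} be a property of a vertex, determined by its subtree and the times in it, whose probability is $\gtrsim1/K_i$. Let {\it marked} be another such property, with probability $\lesssim\delta$.

{\bf Lemma 1.} {\it In one branch, let $X$ be the number of paths $z_1,\dots,z_j$ such that $z_j$ is marked and, for every $i<j$, no side child of $z_i$ is $i$-blocking. Then, for each integer $p\ge1$,}
\be
\E X^p\lesssim K_1^{-\beta}S\max(1,S)^{p-1},\qquad S=\delta K_1\prod_{i=2}^{j-1}K_i^{1-\beta}. \label{count}
\ee

{\it Proof.} Let $X_i$ be the corresponding count for paths starting at a given vertex of depth $i$. Thus $X_j$ is an indicator and $X_1=X$. Suppose that the vertex has $n$ children, and expand $X_i^p$ as a sum over $p$-tuples of children. A term vanishes unless every child outside the tuple is non-blocking. There are at least $(n-p)_+$ such children, and their subtrees are independent of those in the tuple. With $\epsilon$ the blocking probability, we obtain
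\[
\E[X_i^p\mid n]\le(1-\epsilon)^{(n-p)_+}\,\E\Big(\sum_{m=1}^nX_{i+1}^{(m)}\Big)^p,
\]
where the $X_{i+1}^{(m)}$ are independent copies of $X_{i+1}$. Rosenthal's inequality~\cite{rosenthal} for independent copies of a nonnegative variable $Y$ reads
\be
\E\Big(\sum_{m=1}^nY^{(m)}\Big)^p\lesssim n\,\E Y^p+(n\,\E Y)^p. \label{ros}
\ee
Since $n^q(1-\epsilon)^{(n-p)_+}\lesssim\min(n,K_i)^q$, it follows that
\be
\E X_i^p\lesssim\E[\min(\xi,K_i)]\,\E X_{i+1}^p+\E[\min(\xi,K_i)^p]\,(\E X_{i+1})^p. \label{rec}
\ee

Put $m_i=\delta\prod_{k=i}^{j-1}K_k^{1-\beta}$, $S_i=K_im_{i+1}$ for $i<j$, and $S_j=1$. For $i<j-1$, we have $S_i/S_{i+1}=K_iK_{i+1}^{-\beta}\ge1$. We claim that $\E X_i^p\lesssim m_i\max(1,S_i)^{p-1}$, which is clear for $i=j$. Assuming it for $i+1$, Eq.~(\ref{trunc}) bounds the two terms in Eq.~(\ref{rec}) by constant multiples of $m_i\max(1,S_{i+1})^{p-1}$ and $m_iS_i^{p-1}$. This proves the claim, and the case $i=1$ is Eq.~(\ref{count}). $\square$

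The next lemma turns moments into tails.

{\bf Lemma 2.} {\it Let $1\le\lambda<\alpha$, and let $W$ be a sum of $D$ nonnegative variables which, given $t$, are independent copies of $X$ and are independent of $D$. Suppose that
\be
\E[X^p\mid t]\lesssim t^{\beta-\lambda p}\qquad(p=1,2). \label{mom}
\ee
Then $\Prob(W>x)\lesssim x^{-\alpha/\lambda}$.}

{\it Proof.} Put $t_0=x^{-1/\lambda}$. By Markov's inequality,
\[
\Prob(W>x,\ t<t_0)\lesssim x^{-1}\int_0^{t_0}t^{\beta-\lambda}dt\lesssim t_0^\alpha.
\]
For $t\ge t_0$, the second moment gives
\[
\Prob(W>x\mid t,D)\lesssim x^{-2}D\,t^{\beta-2\lambda}+\min(1,D\,t^{\beta-\lambda}/x)^2.
\]
Since $\alpha<2$, we have $\E\min(1,D/y)^2\lesssim y^{-\alpha}$ for all $y>0$. Hence
\[
\Prob(W>x\mid t)\lesssim x^{-2}t^{\beta-2\lambda}+x^{-\alpha}t^{-\alpha(\lambda-\beta)}.
\]
The integral of the first term over $[t_0,1]$ is $\lesssim t_0^\alpha$, because $2\lambda>\alpha$. In the second term, $x^{-\alpha}=t_0^{\alpha\lambda}\le t_0^\alpha t^{\alpha(\lambda-1)}$. That term is therefore at most $t_0^\alpha t^{\beta^2-1}$, whose integral is also $\lesssim t_0^\alpha$. $\square$

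\subsection{Box mass}

Condition on $t$ and write $K=1/t$. Let $v$ belong to the box of $s$, and let $z_i$ lie on the path from $s$ to $v$. Then $\dist(z_i,v)\le\ell-i$, so that
\be
B(z_i,i)\subset B(v,\ell)\quad\text{contains no time below } t. \label{clean}
\ee
In particular, no child of $z_i$ is $(i-1,t)$-early. We take this as the $i$-blocking property, for which Eq.~(\ref{early}) gives $K_i=K^{\beta^{i-1}}$.

Box vertices of depth $2\le j\le\ell$ are then among those counted in Lemma 1, with $\delta=1$ and
\[
S=K^{1+\beta-\beta^{j-1}}\le K^\mu.
\]
Depth one contributes at most one vertex per branch. Thus $M\le1+W$, where each branch satisfies Eq.~(\ref{mom}) with $\lambda=\mu$. Lemma 2 gives the first bound in Eq.~(\ref{upper}).

\subsection{Renormalized degree}

Many edges can lead to the same box, so we must count boxes rather than edges. For each neighboring box, with seed $s'$ and seed time $t'$, choose an edge $vw$ with $v$ in the box of $s$ and $w$ in the box of $s'$. Let $z$ be the last common vertex of the paths from $s$ to $w$ and from $s$ to $s'$. Denote its depth by $j\le\ell+1$, and put $r=\ell-\dist(z,w)$.

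The seed $s'$ lies in the subtree of $z$, and
\[
s'\in B(z,r)\subset B(w,\ell).
\]
Since $s'$ is the earliest vertex of $B(w,\ell)$, it is also the earliest vertex of $B(z,r)$. It is thus determined by $z$ and $r\in\{0,\dots,\ell\}$. Consequently, {\it each vertex $z$ accounts for at most $\ell+1$ neighboring boxes}, and it suffices to count the possible $z$.

Depths $j=0$ and $1$ contribute the root and one vertex per branch. Let $j\ge2$. Each $z_i$ with $i<j$ is a strict ancestor of $w$, and so lies on the path from $s$ to $v$. Hence Eq.~(\ref{clean}) applies to it. There are two cases.

(a) {\it Earlier neighbors, $t'<t$.} The vertex $z$ is $(\ell,t)$-early. Lemma 1 applies with $K_i=K^{\beta^{i-1}}$ and $\delta=K^{-\beta^\ell}$, and gives
\[
S=K^{1+\beta-\beta^{j-1}-\beta^\ell}\le K^{1+\beta-2\beta^\ell}\le K^\nu.
\]
The last step uses $1-2\beta^{\ell-1}\le c$. This count therefore satisfies Eq.~(\ref{mom}) with $\lambda=\nu$.

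(b) {\it Later neighbors, $t'>t$.} Now $s\notin B(w,\ell)$, so $w$ has depth $\ell+1$ and $r=j-1$. Choose $L\in\{1,2,4,\dots\}$ with $1/(2L)\le t'<1/L$; then $L<K$. The vertex $z$ is $(j-1,1/L)$-early, so we may take $\delta=L^{-\beta^{j-1}}$.

For $2\le i<j$, the ball $B(z_i,i-1)$ lies in $B(w,\ell)$ and has no time below $t'$. A child of $z_i$ can thus be neither $(i-1,t)$-early nor $(i-2,1/(2L))$-early. We call it $i$-blocking if it is either. With $\Lambda=\min(L,K^\beta)$, Eq.~(\ref{early}) allows $K_1=K$ and $K_i=\Lambda^{\beta^{i-2}}$ for $i\ge2$. Then
\[
S=K\Lambda^{1-\beta^{j-2}}L^{-\beta^{j-1}}.
\]
This is largest at $j=\ell+1$, where it equals
\be
S(L)=\begin{cases}KL^c,&L\le K^\beta,\\ K^{1+\beta c}(K^\beta/L)^{\beta^\ell},&L\ge K^\beta.\end{cases} \label{SL}
\ee
In particular, $S(L)\le K^\nu$. Let $X_L$ be the count in one branch for given $j$ and $L$. By Lemma 1 and Minkowski's inequality,
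\[
\Big(\E\Big[\Big(\sum_LX_L\Big)^p\,\Big|\,t\Big]\Big)^{1/p}\lesssim K^{\nu-\beta/p}\sum_L\Big(\frac{S(L)}{K^\nu}\Big)^{1/p}.
\]
If $c\ne0$, Eq.~(\ref{SL}) shows that the terms of the last sum decay geometrically away from $L=1$ or from $L\approx K^\beta$. The sum is then bounded. If $c=0$, it is $\lesssim\ln(2K)$.

Combining the two cases, we have $k'\le(\ell+1)(1+W)$. Each branch satisfies Eq.~(\ref{mom}) with $\lambda=\nu$ if $c\ne0$, and with any $\lambda\in(1,\alpha)$ if $c=0$. Lemma 2 gives the second bound in Eq.~(\ref{upper}).

\subsection{Lower bound}

We exhibit paths that force a vertex into the box of $s$, or force a new neighboring box. Let $t\le u\le1/2$.

A path $z_0,\dots,z_\ell$ is {\it inner} if $z_1,\dots,z_\ell$ have times above $1/2$ and no side child of $z_i$ is $(i-1,t)$-early for $1\le i\le\ell$. Then $s$ is the earliest vertex of $B(z_\ell,\ell)$, and $z_\ell$ belongs to its box.

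A path $z_0,\dots,z_{2\ell+1}$ is {\it outer} if $z_1,\dots,z_{2\ell}$ have times above $1/2$, the time of $z_{2\ell+1}$ is below $u$, and no side child of $z_i$ is
\[
\begin{array}{ll}
(i-1,t)\text{-early},&1\le i\le\ell,\\
(i-2,u)\text{-early},&2\le i\le\ell,\\
(2\ell-i,u)\text{-early},&\ell<i\le2\ell.
\end{array}
\]
The ball $B(z_\ell,\ell)$ contains $s$ but not $z_{2\ell+1}$, while $B(z_{\ell+1},\ell)$ contains $z_{2\ell+1}$ but not $s$. By the stated conditions, these two seeds are the earliest vertices of the respective balls. The edge $z_\ell z_{\ell+1}$ therefore joins their boxes. Distinct outer paths have distinct endpoints, and so they give distinct neighboring boxes.

First take $u=1/2$. Given $t\le1/2$, each branch independently contains an outer path with probability at least a constant $p_0>0$. Such a branch contributes both a box vertex and a neighboring box. The law of large numbers gives
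\be
\Prob(M\ge K,\ k'\ge K)\gtrsim\Prob(D\ge2K/p_0)\gtrsim K^{-\alpha}. \label{simple}
\ee
This argument is valid for all $\gamma>2$, and it proves Eq.~(\ref{lower}) whenever $\mu=\nu=1$.

Now let $\ell\ge2$, and let $K$ be a large even integer. Condition on $t\in[1/(2K),1/K]$ and on a fixed value $D=d_0\ge1$ of positive probability. Let $\mathcal A$ be the event that the first child $h$ of the root has a time above $1/2$ and has between $K$ and $AK$ children, all with times above $t$. Its probability is $\asymp K^{-\beta}$.

On $\mathcal A$, all conditions at $z_1=h$ are met. The subtrees of the children of $h$ remain independent. Each is conditioned only on its top vertex having a time above $t$, which our paths require anyway. Let $I_1$ count the inner paths through the first $K/2$ children of $h$, and let $I_2$ count the outer paths through the next $K/2$ children. Given $\mathcal A$, these two counts are independent, and $I_1\le M$, $I_2\le k'$.

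In the expected number of paths, an intermediate vertex contributes a factor $g'(1-\epsilon)$, where $\epsilon$ is the probability that a side child violates its conditions. The last vertex of an inner path contributes $g(1-\epsilon_{\ell-1}(t))\gtrsim1$. Equations~(\ref{early}) and (\ref{gprime}) give
\[
\E[I_1\mid\mathcal A]\gtrsim K\prod_{i=2}^{\ell-1}K^{\beta^{i-1}(1-\beta)}=K^\mu.
\]
If $c>0$, choose $u=K^{-\beta}$. Then $\epsilon\asymp K^{-\beta^{i-1}}$ for $2\le i\le\ell$, and $\epsilon\asymp u^{\beta^{2\ell-i}}$ for $\ell<i\le2\ell$. The endpoint contributes a factor $u$, so that
\[
\E[I_2\mid\mathcal A]\gtrsim K\cdot K^{\beta-\beta^\ell}\cdot u^{-(1-\beta^\ell)}\cdot u=K^{1+\beta c}=K^\nu.
\]

The second moments are supplied by the preceding two subsections. With $D=d_0$, Eq.~(\ref{mom}) gives $\E[M^2\mid t,D]\lesssim K^{2\mu-\beta}$ and, for $c>0$, $\E[k'^2\mid t,D]\lesssim K^{2\nu-\beta}$. Dividing by the probability of $\mathcal A$, we find
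\[
\E[I_1^2\mid\mathcal A]\lesssim K^{2\mu},\qquad \E[I_2^2\mid\mathcal A]\lesssim K^{2\nu}.
\]
We now apply the Paley--Zygmund inequality, $\Prob(I\ge\E I/2)\ge(\E I)^2/(4\E I^2)$. It shows that each of the events $I_1\gtrsim K^\mu$ and $I_2\gtrsim K^\nu$ has conditional probability bounded away from zero.

If $c\le0$, choose $u=1/2$ instead. Each child of $h$ then independently carries an outer path with probability bounded away from zero. Thus $I_2\gtrsim K=K^\nu$ by the law of large numbers.

In either case, $I_1$ and $I_2$ are independent, so both are large together with conditional probability bounded away from zero. The conditions on $t$ and $D$, together with $\mathcal A$, have probability $\asymp K^{-1-\beta}=K^{-\alpha}$. This proves Eq.~(\ref{lower}).

\section{CG of networks with $\gamma\ge3$}\label{above}

The lower bound is Eq.~(\ref{simple}). For the upper bound, a cruder count suffices. Let $W$ be the number of vertices $z_j$ with $1\le j\le\ell+1$ such that, for $1\le i<j$, no side child of $z_i$ has a time below $t$. By Eq.~(\ref{clean}), this includes every non-root vertex that lies in the box or is adjacent to it. Thus $M\le1+W$ and $k'\le1+W$. The blocking probability is $t$ at every depth.

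Let $\gamma>3$, so that $\E\xi<\infty$, and fix an integer $p>\alpha$. Equation~(\ref{rec}) does not require $\beta<1$. With $K_i=K=1/t$, it shows that the count $X$ in one branch satisfies $\E X\lesssim1$ and $\E X^p\lesssim K^{p-\beta}$. Equation~(\ref{ros}), Markov's inequality, and $\E\min(1,D/x)^p\lesssim x^{-\alpha}$ then give
\be
\Prob(W>x\mid t)\lesssim x^{-p}K^{p-\beta}+x^{-\alpha}. \label{finite}
\ee
The integral of this bound over $t\ge1/x$ is $\lesssim x^{-\alpha}$.

For $t<1/x$, we bound $W$ by the number of all vertices at depths $1,\dots,\ell+1$. The probability that some vertex at depth $1,\dots,\ell$ has more than $x$ children is $\lesssim x^{-\beta}$. If the children of such vertices are discarded, the remaining count obeys Eq.~(\ref{rec}) with $K_i=x$, directly by Eq.~(\ref{ros}). It therefore obeys Eq.~(\ref{finite}) with $K=x$. Thus $\Prob(W>x\mid t)\lesssim x^{-\beta}$, and these times contribute $\lesssim x^{-1-\beta}=x^{-\alpha}$. This proves Eq.~(\ref{upper}) for $\gamma>3$.

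Finally, let $\gamma=3$. Lemmas 1 and 2 use only upper bounds on the tails of $\xi$ and $D$. They remain valid with $\beta$ and $\alpha$ replaced by $b$ and $1+b$, for any $0<b<1$. With $K_i=K$ and $\delta=1$, they yield
\[
\Prob(W>x)\lesssim x^{-(1+b)/\lambda},\qquad \lambda=1+(\ell-1)(1-b),
\]
when $b$ is close to $1$. Letting $b\to1$ gives $\Prob(W>x)\le x^{-2+o(1)}$. The proof of Theorem 1 is complete.

\section{CG of fractal networks}\label{counter}

Outer paths can also be built into a fractal network. Here $N_B(\ell)$ denotes the minimum number of balls of radius $\ell$ that cover the network, and the CG is the same as before.

{\bf Theorem 2.} {\it For every $\gamma>2$ and every integer $d_B\ge1$, there is a connected random network with degree exponent $\gamma$ for which $N_B(\ell)/N\asymp\ell^{-d_B}$ in the limit $N\to\infty$, with constants independent of $\ell$. For every $\ell\ge1$, the limiting fraction of supernodes with $k'>x$ is $\gtrsim x^{-\kappa}$, where}
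\be
\kappa=\frac{\alpha^2+\beta}{\alpha+\beta}<\gamma-1.
\ee

The network is constructed as follows. (i) Take a periodic lattice of side $n$ in $d_B$ dimensions. (ii) At each site, draw independent positive integers $J$ and $H$, with $\Prob(J>j)\asymp j^{-\alpha}$ and $\Prob(H=m)=2^{-m}$. (iii) Attach $J$ new vertices, called hubs, to the site. To each hub attach $Q=\lceil J^{\beta/\alpha}\rceil$ pendant paths, called legs, of $H$ vertices each.

{\it Proof.} Since $1+\beta/\alpha<\alpha$, the mean of $JQ$ is finite, and $N/n^{d_B}$ converges to a finite constant. The site degrees have tail $\asymp k^{-\alpha}$. The mean number of hubs of degree above $k$ per site is
\[
\E[J;Q\ge k]\asymp(k^{\alpha/\beta})^{-\beta}=k^{-\alpha}.
\]
All other vertices have degree at most two, so the degree exponent is $\gamma$.

A ball of radius $\ell$ contains at most $(2\ell+1)^{d_B}$ sites, which gives the lower bound on $N_B$. For the upper bound, cover the lattice with $O((n/\ell)^{d_B})$ balls of radius $\lfloor\ell/2\rfloor$, and enlarge them to radius $\ell$. They then cover everything attached to sites with $H+1\le\ell/2$. The mean number of remaining vertices per site is exponentially small in $\ell$, and these can be covered one by one. This proves the fractal scaling.

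Now fix $\ell$, and let $A$ be large enough that $\Prob(j\le J\le Aj)\asymp j^{-\alpha}$. Consider a site with $H=2\ell$, $j\le J\le Aj$, and time $t\le j^{-\beta/\alpha}/2$. This event has probability $\asymp j^{-\alpha-\beta/\alpha}$.

The path from the site to the end of a leg has $2\ell+1$ edges, and its only side children are the first vertices of the other legs of the same hub. It is an outer path with $u=1/2$ with probability
\[
2^{-(2\ell+1)}(1-t)^{Q-1}\ge p_0,
\]
where $p_0>0$ does not depend on $j$. The lattice edges do not affect this conclusion, because the other sites lie outside both $B(z_\ell,\ell)$ and $B(z_{\ell+1},\ell)$.

The number of outer paths is at most $JQ$, and its mean is at least $p_0JQ$. It is therefore at least $p_0JQ/2$ with probability at least $p_0/2$. These events are independent from site to site. By the law of large numbers, a fraction $\gtrsim j^{-\alpha-\beta/\alpha}$ of the sites are seeds of boxes with $k'\gtrsim j^{1+\beta/\alpha}$. The total number of boxes is at most $N$, so the stated tail bound follows. Finally, $\kappa<\alpha$ is equivalent to $\beta<\alpha\beta$, which holds because $\alpha>1$. $\square$

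\section{Discussion and conclusions}

Theorem 1 shows which parts of Eq.~(\ref{old}) are valid for uncorrelated networks. The relation $\gamma'=1+(\eta-1)/\theta$ holds for all $\gamma$ and $\ell$. The rule that $\gamma\le\eta$ suffices for self-similarity does not. For $\ell=2$ and $2<\gamma<(3+\sqrt5)/2$, we have $\eta=\gamma$ but $\gamma'<\gamma$. The reason is that $\theta>1$: the number of boxes adjacent to a large box grows faster than its mass. Indeed, when $c>0$,
\[
\nu-\mu=\beta^{\ell-1}(1-\beta-\beta^2),
\]
so $\theta>1$ for every $\ell\ge2$ in this range of $\gamma$.

The nontrivial form of self-similarity identified in Ref.~\cite{kkkg}, with $\eta<\gamma$ and $\theta=(\eta-1)/(\gamma-1)<1$, requires no fine tuning. It occurs throughout the interval $\gamma_c(\ell)\le\gamma<3$ for every $\ell\ge3$. It does not persist to all scales, however. For any fixed $\gamma\in(2,3)$, condition~(\ref{threshold}) fails once $\ell$ is large enough, and both $\eta$ and $\gamma'$ tend to $2$ as $\ell\to\infty$. An uncorrelated network is thus self-similar at every radius if and only if $\gamma\ge3$.

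These statements concern one CG step, with $N\to\infty$ taken before the tail. In the simulations of Ref.~\cite{kkkg} at $\ell=2$, the static model appeared self-similar for $\gamma=2.3$ and not for $\gamma=3.6$. The asymptotic exponents after one step behave in the opposite way: Eq.~(\ref{main}) gives $\gamma'\approx2.10$ and $\gamma'=3.6$, respectively. We have not estimated the sizes and degrees at which the asymptotic tails become visible. Repeated CG and other covering algorithms are also outside the scope of our proofs.

In summary, we have obtained the exponents $\eta$, $\theta$, and $\gamma'$ of random sequential box covering on uncorrelated SF networks, and with them a necessary and sufficient condition for self-similarity in terms of $\gamma$ and $\ell$ alone. It was already observed that self-similar networks need not be fractal~\cite{kkkg,origins}. Theorem 2 shows that fractal networks need not be self-similar either.

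\end{document}
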